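\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\distr}{\mathcal{D}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\la}{\lambda}
\newcommand{\al}{\alpha}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\dist}{dist}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{When are two generic points joined by finitely many sub-Riemannian geodesics?}
\author{Claude}
\date{Autonomous unpublished manuscript}

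\begin{document}

\begin{abstract}
Lerario and Rizzi recorded as an open problem whether two generic points of a Carnot group are joined by finitely many geodesics. We prove that this holds in all groups of step $s$ if and only if $s\leq 2$.

In every Carnot group of step two the sub-Riemannian exponential map is proper outside a semialgebraic set $\cR$ of codimension at least two. For $p$ in the unit ball, the set $\Gamma(p)$ of geodesics from the origin to $p$ has total Betti number
\[
b(\Gamma(p))\leq C\dist(p,\cR)^{-\kappa}.
\]

In step three we exhibit a nine-dimensional group and an open set of points, \emph{each} of which is joined to the origin by infinitely many embedded normal geodesics, all lying in a fixed compact set. No abnormal curve reaches these points. By dilation, the same happens inside every neighbourhood of the origin.

Finally we show that on a contact sub-Riemannian manifold of any dimension, a generic pair of nearby points is joined by finitely many local geodesics.
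\end{abstract}

\maketitle

\section{Introduction}

In Riemannian geometry it takes a global reason to have many geodesics between two points. A closed manifold has infinitely many of them \cite{Serre}, while a small convex ball has only one.

A sub-Riemannian manifold has many geodesics at every scale. Its infinitesimal models are Carnot groups. These are diffeomorphic to Euclidean spaces and carry dilations, so that on them the local and the global counting problems coincide. We write $\nu(p)$ for the number of geodesics from the origin to $p$.

\begin{example}[Heisenberg]
In exponential coordinates $(x,z)\in\R^2\times\R$ on the Heisenberg group,
\[
\nu(x,z)=\frac{8}{\pi}\frac{|z|}{\|x\|^2}+O(1).
\]
The count is finite away from the vertical axis, which has codimension two, and it blows up polynomially near the axis.
\end{example}

This formula is due to Lerario and Rizzi \cite{LR}, who obtained two-sided bounds of the same form in all contact Carnot groups. They also bounded from below the number of local geodesics on a contact manifold.

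By Sard's theorem, normal geodesics to a generic point are isolated. This does not make them finite in number, because the exponential map is not proper. Finiteness was known under a restriction on the rank, by work of Agrachev, Gentile and Lerario \cite[Prop.~7]{AGL} (see also \cite{Li}).

\begin{proposition}\label{p:agl}
In a step-two Carnot group whose rank exceeds half the dimension, $\nu(p)$ is finite for the generic $p$.
\end{proposition}

The general case is stated as an open problem in \cite[Sec.~1]{LR}:

\medskip
\begin{center}
\emph{``Is a generic pair of points joined by finitely many geodesics?''}
\end{center}
\medskip

We show that the answer depends on the step.

\subsection{Carnot groups of step two}

Let $\Gamma(p)$ be the set of initial covectors of geodesics from the origin to $p$, and let $b$ denote the sum of the Betti numbers. Norms and distances below are Euclidean, in exponential coordinates. The picture of the Heisenberg group persists in every group of step two (see Thms.~\ref{t:codim} and~\ref{t:betti}).

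\begin{theorem}[The upper bound in step two]\label{t:two}
Let $G$ be a Carnot group of step two. There is a closed, dilation-invariant, semialgebraic set $\cR\subset G$ of codimension at least two, over whose complement the exponential map is proper. There are constants $C,\kappa$ such that
\[
b(\Gamma(p))\leq C\dist(p,\cR)^{-\kappa}\qquad\text{for all } p\notin\cR \text{ with } \|p\|\leq 1.
\]
In particular $\nu(p)$ is finite on an open set of full measure.
\end{theorem}

The Heisenberg group shows that the codimension is optimal.

\subsection{Carnot groups of step three}

Our main result is that finiteness fails in step three, and that it fails on a whole open set (see Thm.~\ref{t:lower}).

\begin{theorem}[Infinitely many geodesics to an open set]\label{t:three}
There are a Carnot group $G$ with growth vector $(4,7,9)$, a non-empty open set $\mathcal U\subset G$ and a compact set $\mathcal K\subset G$ with the following properties.
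\begin{itemize}
\item[1.] For every $p\in\mathcal U$ there is $\cT(p)>0$ such that, for all large $N\in\mathbb N$, the origin is joined to $p$ by an embedded normal geodesic, contained in $\mathcal K$, of length $\cT(p)N+O(1)$.
\item[2.] No abnormal curve joins the origin to a point of $\mathcal U$.
\end{itemize}
\end{theorem}

Thus the failure does not depend on whether ``generic'' is meant in the sense of measure or of category. It is also local: a dilation brings $\mathcal K$ into any given neighbourhood of the origin. Each normal geodesic of a Carnot group eventually leaves every compact set \cite{LP}, but here arbitrarily long ones stay in $\mathcal K$ and have the same generic endpoints. By the second statement, the phenomenon is unrelated to the recent counterexamples to the Sard conjecture \cite{LRT,WZ}.

\begin{corollary}[The threshold]\label{c:threshold}
The function $\nu$ is generically finite in all Carnot groups of step $s$ if and only if $s\leq2$. For each $s\geq 3$ there is a Carnot group of step $s$ in which $\nu=\infty$ on a non-empty open set.
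\end{corollary}

The rank hypothesis of Prop.~\ref{p:agl} does not help in step three, since it is satisfied by $G\times\R^2$.

The geodesics of Thm.~\ref{t:three} project to curves in a thin shell around an ellipsoid of revolution. They vibrate rapidly across the shell, turn around the axis, and oscillate about the equator. The amplitudes of these three motions act as additional parameters, and there are just enough of them to reach an open set of endpoints. It remains to match the phases of the three motions at the endpoint. We do this by a degree argument that uses the thickness of the shell, with no Diophantine condition.

\subsection{Contact manifolds}

On a general manifold the question must be asked for \emph{local} geodesics, that is, those contained in a small neighbourhood. On a contact manifold their number is unbounded near every point \cite{LR}. We prove that it is nevertheless generically finite (see Thm.~\ref{t:contactbody}).

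\begin{theorem}[Finiteness of local geodesics]\label{t:contact}
Let $M$ be a contact sub-Riemannian manifold. Every point of an open dense subset of $M$ has arbitrarily small compact neighbourhoods $U$ with the following property. For each $p_0\in U$, all points of an open, full-measure subset of $U$ are joined to $p_0$ by finitely many geodesics contained in $U$.
\end{theorem}

In dimension three, geodesics with large momentum spiral around Reeb orbits, as shown by Colin de Verdi\`ere, Hillairet and Tr\'elat \cite{CHT}. Our proof extends this description to higher dimension, where one Reeb field is replaced by a family. We do not know whether Thm.~\ref{t:contact} holds at the excluded points, which lie on boundaries of resonance sets.

\section{Preliminaries}

We refer to \cite{ABB} for the basic facts. Let $X_1,\dots,X_d$ be a local orthonormal frame of the distribution $\distr$, and let $H(\eta)=\frac12\sum_i\langle\eta,X_i\rangle^2$ be the Hamiltonian on $T^*M$. A (normal) \emph{geodesic} is the projection of a trajectory of $\vec H$, and its speed is $\sqrt{2H}$. The \emph{exponential map} at $p_0$ is
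\[
E:T^*_{p_0}M\to M,\qquad E(\eta)=\pi(e^{\vec H}(\eta)),
\]
and $\Gamma(p)=E^{-1}(p)$.

Nothing is lost in Thms.~\ref{t:two}, \ref{t:three} and~\ref{t:contact} by considering only normal geodesics. Contact structures have no non-constant abnormal curves, and in Thm.~\ref{t:three} none has the given endpoints. In a Carnot group of step two all minimizers are normal \cite[Ch.~12]{ABB}, hence analytic. So a locally minimizing curve of constant speed is a single normal geodesic.

\begin{lemma}\label{l:sard}
Let $\mathcal C$ be a subset of the domain of $E$ and let $\Omega\subset M$ be open. Assume that $\mathcal C\cap E^{-1}(K)$ is compact for each compact $K\subset\Omega$. Then $\mathcal C\cap\Gamma(p)$ is finite for all $p$ in an open, full-measure subset of $\Omega$.
\end{lemma}

\begin{proof}
The images of the critical points lying in $\mathcal C$ form a null set, which is closed in $\Omega$ by the assumption. For any other $p$, the set $\mathcal C\cap\Gamma(p)$ is compact and discrete.
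\end{proof}

\subsection{Two classical tools}

We use standard facts on semialgebraic and globally subanalytic sets, such as definable choice and triviality in families \cite{BCR,vdD}. We also need Paw\l ucki's Puiseux theorem with parameters \cite{Paw}, in the following form.

\begin{proposition}\label{p:puiseux}
Let $Y$ be a non-empty semialgebraic set and let $f_1,\dots,f_l$ be semialgebraic functions on $Y\times(0,1)$. There are an analytic submanifold $Y'\subset Y$ with $\dim Y'=\dim Y$, an integer $q\geq1$ and $t_0>0$ with the following property. On $Y'\times(0,t_0)$, each $f_i(p,t^q)$ is either identically zero or of the form $t^{a_i}g_i(p,t)$, where $a_i\in\Z$ and $g_i$ is analytic and nowhere zero on $Y'\times(-t_0,t_0)$.
\end{proposition}

The second tool is the Poincar\'e--Miranda theorem \cite{Mir}. A continuous map from a box in $\R^n$ to $\R^n$ has a zero if, for each $i$, its $i$-th component is positive on one face of the $i$-th pair and negative on the other.

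\section{The exponential map at infinity in step two}

Let $\mathfrak g=V_1\oplus V_2$, with $\dim V_1=d$ and $\dim V_2=m\geq 1$, and write $p=(x,z)$ accordingly. For $\la\in V_2^*$ define $A_\la\in\mathfrak{so}(V_1)$ by $\langle A_\la v,w\rangle=\la([v,w])$. The map $\la\mapsto A_\la$ is injective. With a suitable sign convention for $\la$, the geodesic with covector $(u,\la)$ is given by
\begin{equation}\label{e:geo2}
\dot x(t)=e^{tA_\la}u,\qquad \dot z(t)=\tfrac12[x(t),\dot x(t)],\qquad t\in[0,1].
\end{equation}

\subsection{A semialgebraic relaxation}

The map $E$ is not semialgebraic. We retain only some algebraic constraints that it satisfies. Given an orthonormal basis $e=(e_1,\dots,e_d)$ of $V_1$ and $1\leq j\leq\lfloor d/2\rfloor$, let $J_j\in\mathfrak{so}(V_1)$ send $e_{2j-1}$ to $e_{2j}$, send $e_{2j}$ to $-e_{2j-1}$, and vanish on the other basis vectors.

\begin{lemma}\label{l:relax}
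Let $(x,z)=E(u,\la)$ and $\ell=\|u\|$. There are an orthonormal basis $e$, numbers $\theta_j\geq0$ and a linear functional $Z$ on $\mathfrak{so}(V_1)$ such that
\begin{gather}
A_\la=\sum_j\theta_jJ_j,\qquad Z(J_j)\geq0,\qquad Z(A_\xi)=\xi(z)\quad\forall \xi\in V_2^*,\label{e:S1}\\
\ell^2\leq2\la(z)+\ell\|x\|,\qquad \|A_\la x\|\leq2\ell,\label{e:S2}\\
|Z([B,A_\la])|\leq\ell\,\|x\|\,\|B\|\qquad\forall B\in\mathfrak{so}(V_1).\label{e:S3}
\end{gather}
\end{lemma}

\begin{proof}
Choose $e$ and $\theta_j$ putting $A=A_\la$ in normal form, and set
\[
Z(B)=\frac12\int_0^1\langle Bx(t),\dot x(t)\rangle\,dt.
\]
Then $Z(A_\xi)=\xi(z)$ by \eqref{e:geo2}. Let $u_j$ be the component of $u$ in the $j$-th plane. A direct integration gives
\[
Z(J_j)=\frac{\theta_j-\sin\theta_j}{2\theta_j^2}\|u_j\|^2\geq0,
\]
with value $0$ if $\theta_j=0$.

We have $\dot x(t)=u+Ax(t)$ and $\|\dot x(t)\|=\ell$. At $t=1$ this gives $\|Ax\|\leq2\ell$. Pairing with $\dot x(t)$ and integrating gives $\ell^2=\langle u,x\rangle+2\la(z)$. Finally, along the geodesic,
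\[
\langle[B,A]x,\dot x\rangle=\langle B(\dot x-u),\dot x\rangle+\langle Bx,\ddot x\rangle=\frac{d}{dt}\langle Bx,u+\dot x\rangle,
\]
and \eqref{e:S3} follows.
\end{proof}

\begin{definition}
Let $\mathcal S$ be the semialgebraic set of tuples $(x,z,\la,\ell,e,\theta,Z)$, with $\ell,\theta_j\geq0$, that satisfy \eqref{e:S1}--\eqref{e:S3}. Let $\cR$ be the set of limits of points $(x,z)$ along sequences in $\mathcal S$ with $\|\la\|\to\infty$.
\end{definition}

The set $\cR$ is closed and semialgebraic, and it contains the origin. It is invariant under dilations, since $\mathcal S$ is preserved when $(x,z,\ell,Z)$ is replaced by $(\rho x,\rho^2z,\rho\ell,\rho^2Z)$.

\subsection{The dimension of the exceptional set}

\begin{theorem}\label{t:codim}
The map $E$ is proper over $G\setminus\cR$, and $\dim\cR\leq\dim G-2$.
\end{theorem}

\begin{proof}
If $E(u,\la)$ stays in a compact subset of $G\setminus\cR$, then $\la$ is bounded by Lemma~\ref{l:relax}, and $u$ is bounded by \eqref{e:S2}. This proves properness.

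By definable choice we can assign semialgebraically, to $p\in\cR$ and $t\in(0,1)$, an element $(p',\la,\ell,e,\theta,Z)$ of $\mathcal S$ with $\|p'-p\|<t$ and $\|\la\|>1/t$. Apply Prop.~\ref{p:puiseux} to its components and to the functions $Z(J_j)$, and rename the variable $t$. We obtain an analytic manifold $Y\subset\cR$ with $\dim Y=\dim\cR$, on which
\[
\la=t^{-a}\mu(p,t),\qquad\theta_j=t^{-a_j}c_j(p,t),\qquad a>0,\quad a_j\leq a .
\]
Here $\mu$ and $c_j>0$ are analytic and nonzero up to $t=0$. We have discarded the indices with $\theta_j\equiv0$. The basis $e$ is bounded, so it too is analytic up to $t=0$.

Let $\mathcal J=\{j\mid a_j=a\}$ and $k=\#\mathcal J$. At $t=0$ we have $A_\mu=\sum_{j\in\mathcal J}c_jJ_j$, so $k\geq1$ and $A_\mu$ has rank $2k$. By \eqref{e:S2}, $\ell=O(t^{-a/2})$, and therefore
\begin{equation}\label{e:kernel}
A_\mu x=0\qquad\text{at }t=0,\quad p=(x,z)\in Y.
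\end{equation}

Set $W_j=t^a\theta_jZ(J_j)$. These functions are non-negative and, by \eqref{e:S1}, their sum is $\mu(z')$, where $p'=(x',z')$. Hence they are bounded, and so they are analytic up to $t=0$.

Let $D$ be either $t\partial_t$ or a coordinate vector field on $Y$. Then $De_i=Be_i$ for a locally bounded $B\in\mathfrak{so}(V_1)$, and
\[
A_{D\la}=[B,A_\la]+\sum_j(D\theta_j)J_j .
\]
Apply $t^aZ$ and use \eqref{e:S1} and \eqref{e:S3}:
\begin{equation}\label{e:D}
t^a(D\la)(z')=\sum_jW_j\frac{D\theta_j}{\theta_j}+O(t^{a/2}).
\end{equation}
From now on all functions are evaluated at $t=0$.

For $D=t\partial_t$, equation \eqref{e:D} gives $a\mu(z)=\sum a_jW_j$. Since $\mu(z)=\sum W_j$ and $W_j\geq0$, we get $W_j=0$ for $j\notin\mathcal J$. Put $I_j=W_j/c_j$ for $j\in\mathcal J$. Taking $D$ tangent to $Y$, we find
\[
\langle d\mu,z\rangle=\sum_{j\in\mathcal J}I_j\,dc_j,\qquad \langle\mu,z\rangle=\sum_{j\in\mathcal J}I_jc_j .
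\]
Differentiating the second identity and subtracting the first, we obtain
\begin{equation}\label{e:liouville}
\langle\mu,dz\rangle=\sum_{j\in\mathcal J}c_j\,dI_j\qquad\text{on }Y.
\end{equation}
Equations \eqref{e:kernel} and \eqref{e:liouville} are preserved if $\mu$ and the $c_j$ are multiplied by the same positive function. So we may assume $\|\mu\|=1$.

Fix $p\in Y$. Let $T\subset T_pY$ be the common kernel of the $dI_j$, which has codimension at most $k$. By \eqref{e:liouville} and its exterior derivative, both $\langle\mu,dz\rangle$ and $d\mu\wedge dz$ vanish on $T$. Hence the image of $T$ under $(d\mu,dz)$ is isotropic in the symplectic space $V_2^*\times V_2$, and it is skew-orthogonal to $(\mu,0)$. It does not contain $(\mu,0)$, because $\|\mu\|$ is constant. Its dimension is thus at most $m-1$.

On the kernel of $(d\mu,dz)$ the map $dx$ is injective, and by \eqref{e:kernel} it takes values in $\ker A_\mu$. Altogether,
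\[
\dim Y\leq k+(m-1)+(d-2k)=\dim G-k-1\leq\dim G-2.\qedhere
\]
\end{proof}

\section{Upper bounds}

\begin{theorem}\label{t:betti}
There are $C,\kappa$ such that $b(\Gamma(p))\leq C\dist(p,\cR)^{-\kappa}$ for all $p\notin\cR$ with $\|p\|\leq1$.
\end{theorem}

\begin{proof}
Let $\Lambda(\rho)$ be the supremum of $\|\la\|$ over the elements of $\mathcal S$ with $\|p\|\leq1$ and $\dist(p,\cR)\geq\rho$. For small $\rho>0$ this is a finite semialgebraic function of $\rho$. So $\Lambda(\rho)\leq C\rho^{-\kappa_0}$ for some $\kappa_0\geq0$.

Order the $\theta_j$ decreasingly, so that they are continuous semialgebraic functions of $\la$. After diagonalizing $A_\la$, the components of $E$ become semialgebraic combinations of the integrals
\[
\int_0^1e^{i\theta t}dt,\qquad\int_0^1\!\!\int_0^te^{i\theta t+i\theta's}\,ds\,dt,\qquad\theta,\theta'\in\{0,\pm\theta_j\}.
\]
These are piecewise rational in $\theta,\theta',e^{i\theta},e^{i\theta'}$.

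For an integer vector $n$, let $\Gamma_n(p)$ be the closed subset of $\Gamma(p)$ where $0\leq\theta_j-2\pi n_j\leq2\pi$ for all $j$. On it, replace $e^{i\theta_j}$ by $e^{i(\theta_j-2\pi n_j)}$, and then regard $n$ as a real parameter. This exhibits the sets $\Gamma_n(p)$ and their intersections as members of finitely many globally subanalytic families. Their total Betti numbers are therefore bounded independently of $p$ and $n$.

With $\rho=\dist(p,\cR)$, at most $C(1+\Lambda(\rho))^{d/2}$ of the sets $\Gamma_n(p)$ are non-empty. Each of them meets a bounded number of others. The Mayer--Vietoris inequality concludes the proof.
\end{proof}

Thm.~\ref{t:two} follows from Thms.~\ref{t:codim} and~\ref{t:betti} and Lemma~\ref{l:sard}.

\section{A Carnot group of step three}

\subsection{An explicit representation}

Consider the translation-invariant space of polynomials on $\R^3$
\[
\cP=\spn\{1,\ x_1,\ x_2,\ x_3,\ x_1^2+x_2^2,\ x_3^2\}.
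\]
Let $G=\R^3\times\cP^*$, with coordinates $(x,y)$, where $y_0,\dots,y_5$ are the values of $y$ on the basis above. We declare orthonormal the fields
\[
X_i=\partial_{x_i}\quad(i=1,2,3),\qquad Y=\partial_{y_0}+\sum_{i=1}^3x_i\partial_{y_i}+(x_1^2+x_2^2)\partial_{y_4}+x_3^2\partial_{y_5}.
\]
They generate a stratified Lie algebra, with second layer spanned by the $[X_i,Y]$ and third layer spanned by $\partial_{y_4},\partial_{y_5}$. The nine fields so obtained are complete and everywhere independent. So they are left-invariant for a Carnot group structure on $G$, with growth vector $(4,7,9)$. By homogeneity we may use any point $(x^0,0)$ as the origin.

A covector is a pair $(\mathbf p,F)\in\R^3\times\cP$, and $H=\frac12\|\mathbf p\|^2+\frac12F(x)^2$. The polynomial $F$ is constant along the flow. Geodesics of unit speed starting from $(x^0,0)$ are given by
\begin{equation}\label{e:geo3}
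\ddot x=-F\nabla F,\qquad\|\dot x\|^2+F(x)^2=1,\qquad y(t)(Q)=\int_0^tQ(x)F(x)\,dt'\quad(Q\in\cP).
\end{equation}
This is the usual reduction for metabelian groups \cite{BLP}.

\subsection{Thin shells}

Let $c\in\R^3$. Write $x-c=(w,\zeta)\in\R^2\times\R$, and let $(r,\theta)$ be polar coordinates for $w$. For $\sigma=(\al,\beta)$ with $0<\al<\beta$, and for small $\eps>0$, we take
\begin{equation}\label{e:F}
F(x)=\frac1\eps f_\sigma(x-c),\qquad f_\sigma=\frac12(\al r^2+\beta\zeta^2-1).
\end{equation}
Since $|F|\leq1$ along the geodesic, $x(t)$ stays within $O(\eps)$ of the ellipsoid $\{f_\sigma=0\}$. The angular momentum $L=r^2\dot\theta$ is conserved.

The three components of $\nabla f_\sigma$, together with $\al r^2$, $\beta\zeta^2$ and $f_\sigma$, form a basis of $\cP$. All six are regarded as functions of $x$, centred at $c$. So $y\in\cP^*$ is determined by the two vectors
\[
\mu_1(y;c,\sigma)=y(\nabla f_\sigma),\qquad\mu_2(y;c,\sigma)=\big(y(\al r^2),\,y(\beta\zeta^2),\,y(f_\sigma)\big).
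\]

\begin{lemma}\label{l:moments}
Along a solution of \eqref{e:geo3}--\eqref{e:F}, uniformly in $T$ and locally uniformly in $\sigma$,
\[
\mu_1(y(T);c,\sigma)=O(\eps),\qquad\mu_2(y(T);c,\sigma)=\eps\int_0^T\big(\|\dot w\|^2,\dot\zeta^2,F^2\big)dt+O(\eps).
\]
\end{lemma}

\begin{proof}
The equation of motion reads $F\nabla f_\sigma=-\eps\ddot x$. It also gives $\al r^2F=-\eps\langle w,\ddot w\rangle$ and $\beta\zeta^2F=-\eps\zeta\ddot\zeta$. Moreover $f_\sigma F=\eps F^2$. Integrate by parts, and note that $x-c$ and $\dot x$ are bounded.
\end{proof}

\subsection{Averaging}

As $\eps\to0$ we have a system with a strong constraining force, whose limit is classical \cite{RU,Tak}. We need to follow it for times of order $1/\eps$. For this we use the standard elimination of a fast phase (see \cite{Nei}), and we include the argument.

Parametrize the meridian of the ellipsoid by arclength as $(r(s),\zeta(s))$, with $\zeta(0)=0$ and $\zeta'(0)=1$. Let $v$ be the signed distance from the ellipsoid. Away from the poles, $(v,s,\theta)$ are coordinates near the ellipsoid, with momenta $(p_v,p_s,L)$. In them $f_\sigma=\omega(s)v+O(v^2)$, where
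\[
\omega=\|\nabla f_\sigma\|=\sqrt{\al+\beta(\beta-\al)\zeta^2}.
\]
For $I>0$ and $\phi\in\R/2\pi\Z$, set
\[
v=\eps\sqrt{2I/\omega}\,\sin\phi,\qquad p_v=\sqrt{2I\omega}\,\cos\phi,\qquad P=p_s-\eps I\frac{\omega'}{\omega}\sin\phi\cos\phi .
\]
Up to an exact form, $p_v\,dv+p_s\,ds$ equals $\eps I\,d\phi+P\,ds$. So the symplectic form is $\eps\,dI\wedge d\phi+dP\wedge ds+dL\wedge d\theta$.

We call \emph{observable} a function of $(\sigma,I,\phi,s,P,L,\eps)$ that is smooth near $\eps=0$, and we denote by $\bar g$ the mean of $g$ in $\phi$. The functions $H$, $F$, $\|\dot w\|^2$, $\dot\zeta^2$ and $\dot\theta$ are observables. We have
\[
F=\sqrt{2I\omega}\sin\phi+O(\eps),\qquad H=H_0+O(\eps),
\]
where
\[
H_0=\frac{P^2}{2}+V(s),\qquad V(s)=\frac{L^2}{2r(s)^2}+I\omega(s).
\]

Call $a=(\sigma,I,L)$ \emph{admissible} if $0<\al<\beta$, $I>0$, $L>0$ and $V(0)<\frac12$. The potential $V$ is even, increases with $|s|$, and is unbounded at the poles. So for admissible $a$ the level $\{H_0=\frac12\}$ is a periodic orbit of $H_0$ in the $(s,P)$-plane. For an observable $g$ we define
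\begin{equation}\label{e:M0}
\cM[g](a,0)=\oint_{H_0=1/2}\bar g\,|_{\eps=0}\ dt .
\end{equation}

\begin{proposition}\label{p:average}
Let $a_*$ be admissible, and let $S$ be a compact subset of the corresponding interval $\{V<\frac12\}$. There are a neighbourhood $\mathcal N$ of $a_*$, an observable $\tilde I=I+O(\eps)$, and smooth extensions $\cM[g](a,\eps)$ of \eqref{e:M0}, with the following property.

Given $B>0$, let $\eps>0$ be small enough, let $1\leq N\leq B/\eps$, and let $s_1\in S$. Consider a solution of unit speed whose initial value of $(\sigma,\tilde I,L)$ is some $a\in\mathcal N$. Then it crosses $\{s=s_1\}$ with $\dot s>0$ at least $N$ times. Up to the time $T$ of the $N$-th such crossing, all its crossings are transversal, and
\[
\int_0^Tg\,dt=N\cM[g](a,\eps)+O(1),\qquad|F|\leq\sqrt{2\tilde I(0)\,\omega(s)}+O(\eps).
\]
The constants in these estimates do not depend on $B$, $N$, $\eps$, $s_1$ or the solution.
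\end{proposition}

\begin{proof}
We work near the compact set where $a=a_*$ and $H_0=\frac12$.

Suppose that, for some $k\geq1$, the Hamiltonian $H$ is independent of $\phi$ up to a term $\eps^kW+O(\eps^{k+1})$. Solve $\omega\,\partial_\phi\chi=W-\bar W$. The time-one map of the Hamiltonian $\eps^{k+1}\chi$ is smooth in $\eps$, preserves $L$, and is $O(\eps^k)$-close to the identity. It changes $H$ by $-\eps^k\omega\,\partial_\phi\chi+O(\eps^{k+1})$. After three such steps,
\[
H=\cH(\sigma,I,L,s,P,\eps)+O(\eps^4),\qquad\cH=H_0+O(\eps).
\]
We let $\tilde I$ be the new action, and for now we use the new variables under the old names. Along a solution,
\[
\dot I=O(\eps^3),\qquad\dot\phi=\eps^{-1}\partial_I\cH+O(\eps^3),\qquad(\dot s,\dot P)=(\partial_P\cH,-\partial_s\cH)+O(\eps^4),
\]
and $\cH=\frac12+O(\eps^4)$. In particular the solution stays in our domain for $t=O(B/\eps)$, if $\eps$ is small.

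The levels of $\cH$ near $\frac12$ are closed curves in the $(s,P)$-plane. Define $\cM[g](a,\eps)$ as the integral of $\bar g$ over one period of the flow of $\cH$ on the level $\frac12$. Let $\cT=\cM[1]$.

Let $\chi_1$ be the solution of $\partial_I\cH\,\partial_\phi\chi_1=g-\bar g$ with zero mean. Then
\[
g-\bar g=\frac{d}{dt}(\eps\chi_1)-\eps\,(\partial_P\cH\,\partial_s\chi_1-\partial_s\cH\,\partial_P\chi_1)+O(\eps^4).
\]
The bracket again has zero mean, so we can repeat the operation. Hence $g-\bar g$ is the time derivative of an observable, up to $O(\eps^2)$.

Next subtract from $\bar g$ its time average on the level curve of $\cH$. The difference is the derivative of a smooth function along the flow of $\cH$. So it is a time derivative along our solution, up to $O(\eps^3)$. The average itself varies by $O(\eps^3t)$. Therefore
\begin{equation}\label{e:birk}
\int_0^tg\,dt'=t\,\frac{\cM[g](a,\eps)}{\cT(a,\eps)}+O(1+\eps^2t+\eps^3t^2).
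\end{equation}
Let $\psi\in\R/\Z$ be the time along the level curves of $\cH$, divided by the period. In the same way, a lift of $\psi$ satisfies
\[
\psi(t)-\psi(0)=t/\cT(a,\eps)+O(\eps^3t+\eps^3t^2).
\]
For $t=O(B/\eps)$ and $\eps$ small in terms of $B$, all the errors in these two formulas are bounded independently of $B$.

The original coordinate $s$ and its time derivative differ from the new $s$ and $P$ by $O(\eps)$. On the level $\{H_0=\frac12\}$ there are exactly two points with $s=s_1$. At these points $P$ has opposite signs and is bounded away from zero. So the crossings are transversal, and there is exactly one with $\dot s>0$ in each turn of $\psi$.

It follows that $T=N\cT+O(1)$, and \eqref{e:birk} gives the first estimate. The second follows from $F=\sqrt{2I\omega}\sin\phi+O(\eps)$ and $|I(t)-I(0)|\leq\eps$.
\end{proof}

We will use the following functions of $(a,\eps)$:
\[
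\cT=\cM[1],\qquad\Theta=\cM[\dot\theta],\qquad\cA=\cM\big[(\|\dot w\|^2,\dot\zeta^2,F^2)\big]\in\R^3 .
\]

\subsection{A non-degenerate limit motion}

\begin{lemma}\label{l:base}
Let $\sigma_*=(1,2)$. There are an admissible $a_*=(\sigma_*,I_*,L_*)$ and $\bar y_*\in\cP^*$ such that:
\begin{itemize}
\item[1.] $\mu_1(\bar y_*;0,\sigma_*)=0$, $\ \mu_2(\bar y_*;0,\sigma_*)=\cA(a_*,0)$, and $\bar y_*(1)\neq0$;
\item[2.] the map $(I,L,\tau)\mapsto\tau\cA(\sigma_*,I,L,0)$ is a local diffeomorphism at $(I_*,L_*,1)$;
\item[3.] if $(I,L,\tau)$ is defined as a function of $\sigma$ near $\sigma_*$ by
\begin{equation}\label{e:implicit}
\tau\cA(\sigma,I,L,0)=\mu_2(\bar y_*;0,\sigma),
\end{equation}
then $\hat\Theta(\sigma)=\Theta(\sigma,I(\sigma),L(\sigma),0)$ satisfies $\partial_\beta\hat\Theta(\sigma_*)\neq0$.
\end{itemize}
\end{lemma}

\begin{proof}
We look at small oscillations about the equator. Replace $L$ by the variable
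\[
h=\tfrac12-V(0)=\tfrac12-\tfrac12\al L^2-I\sqrt\al .
\]
The minimum of $V$ is non-degenerate, with
\[
V''(0)=\al\beta L^2+I\beta(\beta-\al)/\sqrt\al .
\]
By the Morse lemma with parameters, the integrals \eqref{e:M0} defining $\cT,\Theta,\cA$ are even analytic functions of $\sqrt h$. So they extend analytically in $(\sigma,I,h)$ across $h=0$, where $\cT=2\pi/\sqrt{V''(0)}$ and $\Theta=\al L\cT$.

Let $\langle\cdot\rangle$ denote the time average over the orbit, and let $n(s)$ be the vertical component of the unit normal to the ellipsoid. At $\eps=0$ we have $\dot\zeta=\zeta'P+np_v$. Hence
\[
\cA=\cT\cdot(1-k_1-k_2,\ k_1,\ k_2),\qquad k_1=\langle\zeta'^2P^2+I\omega n^2\rangle,\qquad k_2=\langle I\omega\rangle .
\]
At $h=0$ we have $k_1=0$ and $k_2=I\sqrt\al$. Also $\partial_hk_1\geq1$ there, because $\langle P^2\rangle=h+O(h^2)$. Therefore $(I,h,\tau)\mapsto\tau\cA$ is a local diffeomorphism at $h=0$.

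Take $\sigma=\sigma_*$ and $I=\frac14$, and define $\bar y_h$ by the two equations in statement~1. Since $1=\al r^2+\beta\zeta^2-2f_\sigma$, we have
\[
\bar y_0(1)=\cT(1-3k_2)=\cT/4\neq0.
\]
Moreover $\bar y_0(\zeta^2)=0$, so $\mu_2(\bar y_0;0,(1,\beta))$ does not depend on $\beta$. Thus, for $\bar y_0$ and $\al=1$, the solution of \eqref{e:implicit} has $h=0$, $I=\frac14$ and $L^2=\frac12$ for all $\beta$ near $2$. Consequently
\[
\hat\Theta(1,\beta)=2\pi\sqrt{\frac{2}{\beta(\beta+1)}},
\]
which has nonzero derivative.

The three non-degeneracy conditions therefore hold at $h=0$. They are open conditions, so they hold for small $h>0$. Such an $h$ gives an admissible $a_*$, and we set $\bar y_*=\bar y_h$.
\end{proof}

We now choose the two endpoints in $\R^3$. At a point of the ellipsoid with coordinate $s$, the vibration of $F$ has amplitude $\sqrt{2I_*\omega(s)}$. We arrange that the vibration at the initial point has more influence on $\hat\Theta$ than the vibration at the final point.

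\begin{lemma}\label{l:endpoints}
There are points $x^0,x^1$ on $\{f_{\sigma_*}=0\}$, with meridian coordinates $s_0\neq s_1$ in $\{V<\frac12\}$, such that the covectors $d_\sigma f_\sigma(x^0)$ and $d_\sigma f_\sigma(x^1)$ are independent. If we write
\[
d\hat\Theta(\sigma_*)=b_0\,d_\sigma f_\sigma(x^0)+b_1\,d_\sigma f_\sigma(x^1),
\]
then
\[
|b_0|\sqrt{2I_*\omega(s_0)}>|b_1|\sqrt{2I_*\omega(s_1)}.
\]
\end{lemma}

\begin{proof}
We have $d_\sigma f_\sigma(x^i)=\frac12(r_i^2\,d\al+\zeta_i^2\,d\beta)$ and $\al r_i^2+\beta\zeta_i^2=1$. So the two covectors are independent when $\zeta_0^2\neq\zeta_1^2$. Put $D=\al\,\partial_\al\hat\Theta+\beta\,\partial_\beta\hat\Theta$ and $D'=\partial_\beta\hat\Theta\neq0$, both evaluated at $\sigma_*$. Then $b_0+b_1=2D$ and $b_0\zeta_0^2+b_1\zeta_1^2=2D'$, so that
\[
b_0=-2\,\frac{D'-D\zeta_1^2}{\zeta_1^2-\zeta_0^2},\qquad b_1=2\,\frac{D'-D\zeta_0^2}{\zeta_1^2-\zeta_0^2}.
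\]
Since $\omega^2=1+2\zeta^2$, the required inequality is $\varphi(\zeta_1^2)>\varphi(\zeta_0^2)$, where
\[
\varphi(\xi)=\frac{(D'-D\xi)^4}{1+2\xi}.
\]
This rational function is not constant, because $D'\neq0$. So it takes two different values on any interval.
\end{proof}

\section{Lower bounds}

Fix $a_*,\bar y_*,x^0$ as above, and rename $x^1$ as $x^1_*$. We take $p_0=(x^0,0)$ as the origin of $G$.

\begin{theorem}\label{t:lower}
There are a neighbourhood $\mathcal V$ of $(x^1_*,\bar y_*)$, a number $R>0$ and a compact set $\mathcal K$ such that the conclusions of Thm.~\ref{t:three} hold for the open set
\[
\mathcal U=\{(x^1,R\bar y)\mid(x^1,\bar y)\in\mathcal V\}.
\]
\end{theorem}

\begin{proof}
By Lemma~\ref{l:endpoints} we can fix $0<A_0<\sqrt{2I_*\omega(s_0)}$ and $A_1>\sqrt{2I_*\omega(s_1)}$ with
\[
\Delta:=|b_0|A_0-|b_1|A_1>0.
\]
We apply Prop.~\ref{p:average} with $S$ a small compact neighbourhood of $s_1$. We will choose first $\mathcal V$ and a constant $K$, then $R$, and finally we let $N\to\infty$. In Steps 1--4, \emph{the constants in $O(\cdot)$ are independent of $K$, $R$ and $N$}, provided $N$ is large enough in terms of $K$ and $R$. We put $\delta=R/N$.

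\smallskip
\emph{Step 1: a box of parameters.}
The unknowns are $(c,\sigma,I,L,\tau)\in\R^8$, near $(0,\sigma_*,I_*,L_*,1)$. They determine $a=(\sigma,I,L)$ and $\eps=\delta\tau$. Consider the eight functions
\begin{equation}\label{e:coords}
e_1=\mu_1(\bar y;c,\sigma),\qquad e_2=\mu_2(\bar y;c,\sigma)-\tau\cA(a,\delta\tau),\qquad g_i=\frac{f_\sigma(x^i-c)}{\tau}\quad(i=0,1).
\end{equation}
For $\delta=0$ and $(x^1,\bar y)=(x^1_*,\bar y_*)$ they vanish at the base point. There, their Jacobian is block triangular:
\begin{itemize}
\item $de_1=-\bar y_*(1)\,\mathrm{diag}(\al,\al,\beta)\,dc$;
\item modulo $dc$, we have $dg_i=d_\sigma f_\sigma(x^i)$;
\item modulo $dc$ and $d\sigma$, we have $de_2=-d(\tau\cA)$.
\end{itemize}
The diagonal blocks are invertible by Lemmas~\ref{l:base} and~\ref{l:endpoints}. So for small $\delta$ and small $\mathcal V$ we can use $(e,g)=(e_1,e_2,g_0,g_1)$ as coordinates on a fixed neighbourhood of $0\in\R^8$. The unknowns are smooth functions of $(e,g,\delta,x^1,\bar y)$.

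Write $g_i=\delta F_i$. The polynomial $F$ of \eqref{e:F} then satisfies $F(x^i)=F_i$. For large $N$ the following box lies in the coordinate domain:
\[
\mathcal Q=\{\,\|e\|_\infty\leq K/N,\quad|F_0|\leq A_0,\quad|F_1|\leq A_1\,\}.
\]

\smallskip
\emph{Step 2: a geodesic for each point of the box.}
From now on $s_i,\theta_i$ denote the coordinates of $x^i$ relative to the ellipsoid with parameters $(c,\sigma)$. The angles $\theta_i$ are chosen continuously.

We start at $x^0$ with angular momentum $L$. We choose $p_v>0$ and $p_s>0$ so that $H=\frac12$ and $\tilde I=I$. At $\eps=0$ these two equations read
\[
\tfrac12p_s^2+V(s_0)=\tfrac12,\qquad p_v^2+F_0^2=2I\omega(s_0).
\]
Shrinking $\mathcal V$, we have $V(s_0)<\frac12$ and $A_0^2<2I\omega(s_0)$, uniformly on $\mathcal Q$. So these equations have a non-degenerate positive solution. By the implicit function theorem the initial velocity exists for small $\eps$, and it is continuous on $\mathcal Q$.

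Since $N\eps=R\tau$, Prop.~\ref{p:average} applies with $B=2R$. We stop the geodesic at the time $T$ of its $N$-th crossing of $\{s=s_1\}$ with $\dot s>0$. The crossings are transversal and $s_0\neq s_1$, so $T$ is continuous on $\mathcal Q$.

\smallskip
\emph{Step 3: the endpoint equations.}
For an integer $N'$ to be chosen, define a continuous map $\Phi:\mathcal Q\to\R^8$ by
\begin{gather*}
\Phi_j=\mu_j\big(\bar y-R^{-1}y(T);c,\sigma\big)\in\R^3\quad(j=1,2),\\
\Phi_3=F_1-F(x(T)),\qquad\Phi_4=\theta(T)-\theta_1-2\pi N'.
\end{gather*}
Here $\theta(t)$ is the continuous determination with $\theta(0)=\theta_0$.

At a zero of $\Phi$ we have $y(T)=R\bar y$. Moreover the points $x(T)$ and $x^1$ have the same $s$, the same $\theta$ modulo $2\pi$, and the same value of $f_\sigma$. They coincide, because $f_\sigma$ is strictly monotone in $v$ near the ellipsoid. It is thus enough to find a zero of $\Phi$.

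\smallskip
\emph{Step 4: the signs on the faces.}
We have $\eps/R=\tau/N$. By Lemma~\ref{l:moments} and Prop.~\ref{p:average},
\[
R^{-1}\mu_1(y(T);c,\sigma)=O(1/N),\qquad R^{-1}\mu_2(y(T);c,\sigma)=\tau\cA(a,\eps)+O(1/N).
\]
Hence $\Phi_j=e_j+O(1/N)$ for $j=1,2$. Fix $K$ larger than the constant in this estimate. Then each of the six components of $(\Phi_1,\Phi_2)$ has opposite signs on the corresponding pair of faces.

By Prop.~\ref{p:average}, $|F(x(T))|<A_1$ if $\mathcal V$ is small and $N$ is large. So $\Phi_3$ has opposite signs on the faces $F_1=\pm A_1$.

It remains to treat $\Phi_4$ on the faces $F_0=\pm A_0$. Regard $\Theta(a,\delta\tau)$ as a function of $(e,g,\delta,x^1,\bar y)$. For $\delta=0$ and $\bar y=\bar y_*$, the equations $e=0$ mean that $c=0$ and that \eqref{e:implicit} holds. Therefore $\partial\Theta/\partial g_i=b_i$ at the base point. If $\mathcal V$ is small and $N$ is large, then on $\mathcal Q$
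\[
\left|\frac{\partial\Theta}{\partial g_i}-b_i\right|\leq\frac{\Delta}{2(A_0+A_1)}.
\]
Let $\Theta^0$ be the value of $\Theta$ at the centre of $\mathcal Q$, and choose $N'$ with $|N\Theta^0-2\pi N'|\leq\pi$. By Prop.~\ref{p:average}, $\theta(T)=N\Theta+O(1)$. Since $Ng_i=RF_i$, the mean value theorem gives
\[
\big|\Phi_4-R(b_0F_0+b_1F_1)\big|\leq\tfrac12R\Delta+O(K+1).
\]
On the faces $F_0=\pm A_0$, the number $b_0F_0+b_1F_1$ has the sign of $\pm b_0$ and modulus at least $\Delta$. Now fix $R$ so large that $\frac12R\Delta$ exceeds the term $O(K+1)$. Then $\Phi_4$ has opposite signs on these two faces.

By the Poincar\'e--Miranda theorem, $\Phi$ has a zero for every $(x^1,\bar y)\in\mathcal V$ and every large $N$.

\smallskip
\emph{Step 5: properties of the geodesics.}
Now $R$ is fixed. On $\mathcal Q$ the pair $(a,\eps)$ is within $O(1/N)$ of its value $(a(p),0)$ at $e=g=0$, $\delta=0$, where $p=(x^1,R\bar y)$. So the length of the geodesic is
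\[
T=N\cT(a,\eps)+O(1)=N\cT(a(p),0)+O(1).
\]
The curve $x(t)$ is bounded. By Lemma~\ref{l:moments}, $y(t)=O(\eps(1+T))=O(1)$ for $t\leq T$. So all the geodesics lie in one compact set $\mathcal K$. They are embedded, because $F(x(t))$ is analytic and not identically zero, which makes $y(t)(F)=\int_0^tF^2$ strictly increasing.

Finally, suppose that an abnormal curve joins $p_0$ to $(x^1,y)$, and let $u$ be its control along $Y$. Its covector is $(0,F)$ for some nonzero $F\in\cP$, with $F(x(t))=0$ and $u\nabla F(x(t))=0$. Since $y(Q)=\int uQ(x)\,dt$, this implies
\begin{equation}\label{e:abn}
y(\nabla F)=0,\qquad F(x^0)=F(x^1)=0,\qquad y(F)=0.
\end{equation}
Consider these six linear conditions on $F$ at $(x^1_*,\bar y_*)$. We have $\bar y_*(x_i)=0$ and $\bar y_*(1)\neq0$, so the first three say that $F$ has no linear terms. The next two then make $F$ a multiple of $f_{\sigma_*}$. The last gives $F=0$, because $\bar y_*(f_{\sigma_*})=\oint I_*\omega\,dt>0$.

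So the conditions \eqref{e:abn} are independent at $(x^1_*,\bar y_*)$. They remain independent on $\mathcal V$ if $\mathcal V$ is small, and they are unaffected by rescaling $y$. Hence no abnormal curve reaches $\mathcal U$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:threshold}]
Step one is Euclidean, and step two is Thm.~\ref{t:two}. For $s\geq3$, let $G'$ be any Carnot group of step $s$. The image of its exponential map contains a non-empty open set $\mathcal U'$ \cite[Ch.~11]{ABB}. Normal geodesics of $G\times G'$, parametrized on $[0,1]$, are pairs of normal geodesics of the factors. So $\nu=\infty$ on $\mathcal U\times\mathcal U'$.
\end{proof}

\section{Contact sub-Riemannian manifolds}

Let $M$ be a contact sub-Riemannian manifold of dimension $2n+1$, with local contact form $\vartheta$. Let $0<\al_1(q)\leq\dots\leq\al_n(q)$ be the singular values of $d\vartheta|_{\distr_q}$, one for each invariant plane.

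\begin{definition}
A point $q$ is \emph{regular} if, for each $k\in\Z^n$ with $\sum|k_j|\leq4$, the function $\sum k_j\al_j$ is either nonzero at $q$ or identically zero near $q$.
\end{definition}

The non-regular points are the boundaries of the zero sets of finitely many continuous functions. So the regular points form an open dense set, which is all of $M$ when $n=1$. Near a regular point the multiplicities of the $\al_j$ are constant, so the $\al_j$ are smooth. We denote by $R_j$ the contact vector field with $\vartheta(R_j)=\al_j$. It is the Reeb field of $\vartheta/\al_j$.

\begin{theorem}\label{t:contactbody}
A regular point has arbitrarily small compact neighbourhoods $U$ with the following property, for some constant $C$. For $p_0\in U$, let $\cR(p_0)$ be the set of time-one endpoints of the integral curves of the fields
\[
\sum_j\tau_jR_j,\qquad\tau\in[-C,C]^n,
\]
that start at $p_0$ and stay in $U$. If a sequence of geodesics in $U$ starts at $p_0$ and its covectors tend to infinity, then all limit points of its endpoints lie in $\cR(p_0)$.
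\end{theorem}

The set $\cR(p_0)$ is compact and has Hausdorff dimension at most $n$. So Thm.~\ref{t:contact} follows from Lemma~\ref{l:sard}, applied to the closed set of covectors whose geodesics stay in $U$.

\begin{proof}
Take Darboux coordinates $q=(a,b,z)$ centred at the regular point, with $\vartheta=dz-a\cdot db$, and let $U=\{\|q\|\leq\rho\}$. Write covectors as $(p_a,p_b,\la)$, and put $h=(p_a,\,p_b+\la a)$. Then $H=\frac12\langle g(q)h,h\rangle$, where $g$ is smooth and positive definite. Geodesics are parametrized on $[0,1]$.

\smallskip
\emph{Step 1: an a priori bound.}
As in \cite{LP}, we pair the covector with the generator of the dilations,
\[
X=a\cdot\partial_a+b\cdot\partial_b+2z\partial_z.
\]
The resulting function $\mathcal L$ satisfies, in $U$ and for small $\rho$,
\[
\dot{\mathcal L}=2H-\tfrac12\langle(Xg)h,h\rangle\geq H,\qquad|\mathcal L|\leq C\rho\,(\sqrt H+|\la|).
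\]
Moreover $|\dot\la|\leq CH$. Integrating, we get $H\leq C\rho\,(\sqrt H+|\la(0)|+H)$. For small $\rho$ this gives
\[
H+\max_t|\la(t)-\la(0)|\leq C\rho\,(1+|\la(0)|).
\]
So along our sequence $|\la(0)|\to\infty$, the function $\la(t)$ is comparable to $\la(0)$, and $\|h\|^2\leq C|\la|$. Reversing a geodesic changes the sign of $\la$. So it suffices to show that for $\la\to+\infty$ the geodesics subconverge uniformly to integral curves of the fields in the statement.

\smallskip
\emph{Step 2: a normal form.}
This is a Birkhoff normal form; compare \cite{CHT} and, for magnetic fields, \cite{Mor}. Put $w=(w',w'')=h/\sqrt\la$ and $v=w/\sqrt\la$. Define $\bar q=(\bar a,\bar b,\bar z)$ by
\[
\bar a=a-v'',\qquad\bar b=b+v',\qquad\bar z=z+\bar a\cdot v'+\tfrac12v'\cdot v''.
\]
Up to an exact form, the Liouville form equals $\la(d\bar z-\bar a\cdot d\bar b)+w'\cdot dw''$. Thus $\{\la>0\}$ becomes the product of the symplectization of $M$ with the standard $\R^{2n}$, and
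\[
H=\la^2\mathcal H(\bar q,v),\qquad\mathcal H=\tfrac12\langle g(\bar q)v,v\rangle+O(\|v\|^3).
\]

Let $\chi(\bar q,v)$ be a homogeneous polynomial of degree $l\geq2$ in $v$. The Hamiltonian flow of $\la\chi$ commutes with the scaling of covectors. It moves $v$ by the Hamiltonian field of $\chi(\bar q,\cdot)$, up to $O(\|v\|^{l+1})$. It moves $\bar q$ and $\log\la$ by $O(\|v\|^l)$. So its time-one map acts on the terms of $\mathcal H$ of degree at most $l$ as it would if $\bar q$ were a parameter.

The symplectic eigenvalues of $g$ are the $\al_j$. As their multiplicities are constant, $g$ can be diagonalized by a symplectic matrix depending smoothly on $\bar q$. We realize this matrix by a constant linear map followed by a step with $l=2$.

The steps $l=3,4$ then remove every monomial whose frequency $k$ under the action of the $n$-torus satisfies $\sum k_j\al_j\neq0$ at the regular point. By regularity, each remaining frequency lies in
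\[
\Lambda=\Big\{k\in\R^n\ \Big|\ \sum k_j\al_j\equiv0\text{ near the regular point}\Big\}.
\]
In the new variables, with $I_j=\frac12(w_j'^2+w_j''^2)$,
\[
H=\la\sum_j\al_j(\bar q)I_j+\la^{1/2}\mathcal H_3(\bar q,w)+\mathcal H_4(\bar q,w)+\la^2O(\|v\|^5).
\]
Here $\mathcal H_3$ and $\mathcal H_4$ contain only frequencies in $\Lambda$. We take $\rho$ so small that this formula holds near $U$.

\smallskip
\emph{Step 3: the limit.}
By Step 1, $w$ is bounded and $\bar q=q+O(\la^{-1/2})$. Hamilton's equations give
\[
\dot I\in\Lambda+O(\la^{-1/2}),\qquad\dot{\bar q}=\sum_jI_jR_j(\bar q)+O(\la^{-1/2}).
\]
A contact vector field depends linearly on its Hamiltonian, so $\sum k_jR_j=0$ for $k\in\Lambda$. Hence
\[
\dot{\bar q}=\sum_jI_j(0)R_j(\bar q)+O(\la^{-1/2}).
\]
Along a subsequence $I(0)$ converges to some $\tau\in[0,C]^n$. By Gronwall's lemma the geodesics converge uniformly to an integral curve of $\sum\tau_jR_j$, which lies in $U$.
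\end{proof}

\end{document}
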